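# Regular cylindrical decompositions need not exist, and compact approximation does not need them

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a compact semialgebraic set that has no cylindrical algebraic decomposition into topologically regular cells. This disproves a conjecture of Basu, Gabrielov and Vorobjov. Their programme aimed at the Gabrielov–Vorobjov conjecture on approximation by compact families. We prove that conjecture in every dimension for families monotone in both parameters, and show that it fails without this monotonicity. We also construct regular cell decompositions adapted to any bounded definable function and all its level sets.

## 1. Results

"Definable" refers to an o-minimal expansion of the real field. We use the standard facts in [Co, vdD]. A set $X$ is a *regular cell* if $(\overline X,X)$ is definably homeomorphic to a closed ball with its interior. It is *locally boundary connected* if each point of $\overline X\setminus X$ has arbitrarily small neighbourhoods meeting $X$ in a connected set. Monotone cells are regular [BGV2], and regular cells are locally boundary connected.

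### Cylindrical decomposition

Basu, Gabrielov and Vorobjov [BGV3, §1] conjectured that every bounded definable $K\subset\mathbb R^n$ has a cylindrical decomposition into regular cells in the given coordinates. They noted that this is open even for semialgebraic sets. It is also Question 1.1(i) of [DLS].

Such decompositions exist after a generic linear change of coordinates [SS, vdD]. In the given coordinates they exist if $\dim K\le2$ or $n\le3$ [BGV3]; see also [La]. Michel [Mi] recently constructed individual pathological cells and decompositions. We give a set for which *every* decomposition fails.

**Theorem A.** *There is a compact semialgebraic set $K\subset\mathbb R^{11}$ of dimension $7$ with the following property. Suppose that, in some o-minimal structure, there is a cylindrical decomposition compatible with $K$ whose cells in $K$ are locally boundary connected. Then that structure defines a function whose asymptotic expansion at $+\infty$ is the divergent series*
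$$\hat y=\sum_{n\ge0}(-1)^n(2n)!\,x^{-2n-1}.$$
*In particular, $K$ has no semialgebraic or globally subanalytic cylindrical decomposition into regular cells, and none into monotone cells.*

The last sentence follows from convergence of Puiseux expansions. It also holds for $\mathbb R_{\mathrm{an},\exp}$, where every asymptotic expansion of a definable germ in powers of $1/x$ converges [DMM, §5].

Reordering the variables does not help. A union of copies of $K$ under all coordinate permutations, translated to have disjoint projections on each axis, fails for every order.

### Approximation by compact families

Let $G$ be a compact definable set. Let $S_\delta$ and $S_{\delta,\varepsilon}$, for $0<\delta,\varepsilon<1$, be definable families of compact subsets of $G$. Suppose that $S_\delta$ is decreasing in $\delta$, and put $S=\bigcup S_\delta$. Following [GV], assume:

- (i) $S_{\delta,\varepsilon}$ is increasing in $\varepsilon$.
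- (ii) $\bigcap_\varepsilon S_{\delta,\varepsilon}=S_\delta$.
- (iii) For each $\delta$, all sufficiently small $\delta'$ and all $\varepsilon'$, we have $S_\delta\subset\operatorname{int}_G S_{\delta',\varepsilon'}$.

Put
$$T=S_{\delta_0,\varepsilon_0}\cup\dots\cup S_{\delta_m,\varepsilon_m},\qquad \varepsilon_0\ll\delta_0\ll\dots\ll\varepsilon_m\ll\delta_m\ll1 .$$
Here the parameters are chosen from right to left, each sufficiently small in terms of those already chosen.

Gabrielov and Vorobjov [GV] conjectured that $T$ has the homotopy and homology groups of $S$ in degrees below $m$, and that $T\simeq S$ if $m\ge\dim S$. This is the motivating problem of [BGV1, BGV3]. It was treated under a separability hypothesis in [GV], and in dimension at most two in [BGV3]. In general only epimorphisms were known. One more hypothesis has to be made explicit:

- (iv) $S_{\delta,\varepsilon}$ is decreasing in $\delta$.

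This holds for the families constructed in [GV], and it is preserved by unions, intersections and images.

**Theorem B.** *Under (i)–(iv), the inclusion $T\cap S\subset T$ is a homotopy equivalence, and the pair $(S,T\cap S)$ is $m$-connected. Thus there is a map $T\to S$ that is bijective on $\pi_i$ and $H_i$ for $i<m$ and surjective for $i=m$. If $m\ge\dim S$, it is a homotopy equivalence. Without (iv), the conjecture fails already in the plane.*

### Decomposition of functions

Conjecture 1 of [BGV2] asks for a triangulation with the two properties below. The plan proposed there begins by seeking a regular cell decomposition with these properties. We carry out that step.

**Theorem C.** *Let $f$ be a bounded definable function, not necessarily continuous, on a compact definable set $K$. Then $K$ has a finite partition into regular cells, satisfying the frontier condition, such that for each cell $X$:*

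1. *the graph of $f|_X$ is a regular cell;*
2. *either $f|_X$ is constant, or all its nonempty level sets are regular cells of dimension $\dim X-1$.*

We do not prove that these cells can be taken to be simplices. The three proofs are independent, and notation is local to each section.

## 2. Proof of Theorem A

The series $\hat y$ is the formal solution of $y''+y=1/x$. We design $K$ so that limits of cells must meet certain parabolas and cubics in connected sets. This imposes a differential inequality on each band in the $(x,y)$-plane, which prevents a band from straddling $\hat y$.

### 2.1. Standard facts

**(G1)** Let $u(v,w)$ be definable, with $w$ in an open subset of $\mathbb R^d$, and suppose it has a finite limit $u(0,w)$ as $v\to0^+$. Then the extension is continuous at $(0,w)$ for $w$ outside a closed definable set of dimension $<d$. If $d=1$, the same holds for $\partial_wu$, and its limit is $\frac{d}{dw}u(0,w)$. The last assertion follows from the mean value theorem.

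**(G2)** A definable function that is continuous on each fibre of a definable family is continuous over each piece of some finite definable partition of the parameter space [vdD, Ch. 6, §2].

**(G3)** Let $d$ be a bounded definable germ at $+\infty$. Then $d'\to0$. Call $d$ *flat* if $d=O(x^{-n})$ for all $n$. If $d$ is flat, so are its derivatives. Otherwise $d'/d\to0$ and $d''/d\to0$, by l'Hôpital's rule applied to $\log|d|/\log x$.

We work with $x>x_0$, and increase $x_0$ finitely many times without comment.

### 2.2. The set $K$

Let $Q=[1,\infty)\times[-1,1]^5$, with coordinates $(x,y,z_1,z_2,z_3,r)$.

For $e=\pm\frac14$, let $\Pi_e(a,b,c)\in\mathbb R^2$ be the lower coefficients of the parabola $eX^2/2+\cdots$ with value $b$ and slope $c$ at $X=a$. Let $\Theta_e(a,b,c,d)\in\mathbb R^3$ be the lower coefficients of the cubic $eX^3/6+\cdots$ whose value and first two derivatives at $a$ are $b,c,d$. Both maps are polynomial.

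For each choice of $f=\pm1/x$, $\omega=\pm1$ and $p\in\{z_1,\ z_1-z_2z_3\}$, define functions on $Q$ by
$$\eta=y+\omega p,\qquad A=\omega(\eta-2y+f),\qquad s=f+\omega f'-\eta .$$
For all these choices and both values of $e$, consider the following maps $Q\to\mathbb R^3$:

- (F1) $(x,\phi,0)$, for $\phi\in\{p,\ r^2,\ r+\eta,\ r-\eta\}$;
- (F2) $(\Pi_e(x,y,z_1),0)$;
- (F3) $(x,\Pi_e(z_1,y,z_2))$ and $(x,\Pi_e(z_2,z_1,z_3))$;
- (F4) $\Theta_e(x,\eta,A,s+r)$ and $\Theta_e(x,\eta,A,s-r)$.

Add their compositions with the reflection $(x,z)\mapsto(x,-z)$, where $z=(y,z_1,z_2,z_3,r)$. Number the resulting finitely many continuous semialgebraic maps $F_j$. Let $\theta(u)=u/(1+|u|)$, applied coordinatewise, and set
$$K=\bigcup_j\overline{\{(t,\ t/x,\ tz,\ \theta F_j(x,z),\ j):0<t\le1,\ (x,z)\in Q\}}\subset\mathbb R^{11}.$$

Suppose a decomposition as in Theorem A is given. The projection of $K$ to $\mathbb R^7$ is the pyramid $\{0\le u_1\le t\le1,\ |u_i|\le t\}$. Pulling back by $(t,x,z)\mapsto(t,t/x,tz)$ gives a cylindrical decomposition of $(0,t_0)\times Q$ for some $t_0>0$. For each of the five coordinates of $z$, the constants $\pm1$ are sections.

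From now on, "cell" means a cell of this decomposition or of one of its projections. A *limit point* of a cell $C$ is a point $q$ with $(0,q)\in\overline C$.

**Lemma 1.** *Let $C$ be a cell, and let $F$ be one of the $F_j$, depending only on the coordinates of $C$. Suppose $(t,F)\to(0,c)$ along two sequences $q_n,q_n'\in C$. Then $q_n$ and $q'_n$ can be joined by paths in $C$ on which $(t,F)\to(0,c)$ uniformly.*

*Proof.* By appending constant sections, assume $C\subset(0,t_0)\times Q$. Over $C$, the set $K$ consists of continuous graphs distinguished by the last coordinate. Each graph is therefore a cell of the given decomposition. In the graph corresponding to $F$, both sequences converge to the boundary point $(0,\dots,0,\theta(c),j)$. Local boundary connectedness gives paths converging uniformly to that point. ∎

We call these *connecting paths*. Lemma 1 is all we use about the decomposition, and its conclusion is invariant under $z\mapsto-z$.

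### 2.3. Reduction to one band

There is a cell $\{a(t)<x<b(t)\}$ with $a$ bounded and $b\to+\infty$ as $t\to0$, possibly with $b\equiv+\infty$. As $t\to0$, the $y$-sections over it converge to definable germs
$$-1=g_0(x)\le g_1(x)\le\dots\le g_l(x)=1 .$$

**Proposition 2.** *Let $B$ be the band between two consecutive such sections, with limits $g<h$. Let $f=\pm1/x$, and suppose $k=f-g-g''$ is positive and not flat. Then*
$$\lim_{x\to\infty}(h-g)/k\le1 .$$

*Proof of Theorem A from Proposition 2.* Put $Lg=g''+g-1/x$. Suppose no $Lg_i$ is flat. Since $Lg_0<0<Lg_l$, some consecutive limits $g<h$ satisfy $k:=-Lg>0$ and $k^*:=Lh>0$.

Let $d=h-g$. Then $d''+d=k+k^*$. By (G3), $d$ is not flat and $k+k^*=(1+o(1))d$.

Proposition 2 gives $d\le(1+o(1))k$. Applied to the reflected decomposition with $f=-1/x$, it gives $d\le(1+o(1))k^*$. Hence $2d\le(1+o(1))d$, a contradiction.

So some $Lg_i$ is flat. Now let $d$ be $g_i$ minus the partial sum of $\hat y$ through $x^{-2n-1}$. Then $d''+d=O(x^{-2n-3})$, and (G3) gives $d=O(x^{-2n-3})$. Thus $g_i$ has expansion $\hat y$. ∎

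The rest of this section proves Proposition 2.

### 2.4. A section with boundary value $g'$

A *sheet* is a cell obtained from $B$ by successively taking sections. The coordinates on a sheet are bounded or equal to $x$, and are functions on $B$. They therefore have pointwise limits as $t\to0$.

Put $v=y-g(x)$. A *collar* is a set $N=\{x>x_0,\ 0<v<\epsilon(x)\}$, with $\epsilon$ positive, continuous and definable. Every definable planar set contains or misses some collar. By (G1), there is a collar $N$ on which, for all sheets, the convergence is locally uniform and the limits are $C^2$. We shrink $N$ as needed.

**Lemma 3.** *Some $z_1$-section over $B$ has a limit $u_1$ with $|u_1-g'|\le\sqrt v$ on a collar.*

*Proof.* Suppose not. After shrinking $N$, the set
$$R=\{(x,y,z_1):(x,y)\in N,\ |z_1-g'|<\sqrt v\}$$
lies strictly between the limits of two consecutive sections. So it consists of limit points of a single cell.

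Fix a large $x_1$. Let $\pi$ be the parabola with $\pi''=\frac14$ tangent to $g$ at $x_1$. For $x\neq x_1$ near $x_1$ we have $\pi>g$, and as $x\to x_1$,
$$\frac{(\pi'-g')^2}{\pi-g}\longrightarrow \tfrac12-2g''(x_1)<1 .$$
Thus $(x,\pi(x),\pi'(x))\in R$ at $x=x_1\pm\ell$ for a small $\ell>0$. This remains true for $\pi-\delta$ with $\delta>0$ small.

The map (F2) has the same value at these two points. The connecting paths cross $x=x_1$ at points where $y\to g(x_1)-\delta$. This is impossible over $B$. ∎

**Lemma 4.** *Let $(a,b,c)$ be $(z_1,y,z_2)$ or $(z_2,z_1,z_3)$. Let $W$ be a sheet whose last coordinate is $a$, and write $a,b$ also for the limit functions on $N$. Suppose $a_y\ne0$ and $|b_y/a_y|<1$ on $N$. Then some $c$-section over $W$ has limit $b_y/a_y$ on a collar.*

*Proof.* It suffices to show that at each $(x_1,y_1)\in N$, the number $b_y/a_y$ is the limit of some $c$-section. Suppose instead that it lies strictly between two consecutive limits. Let $C$ be the band between those sections.

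On the line $x=x_1$, locally $b$ is a $C^2$ function of $a$. Choose $e\neq d^2b/da^2$ at $y_1$, and let $\pi$ be the tangent parabola with $\pi''=e$. Then $b-\pi(a)$ has a strict local extremum, with value $0$, at $y_1$. So it takes a common value $\delta\ne0$ at points $y'<y_1<y''$ arbitrarily near $y_1$.

Over $(x_1,y')$ and $(x_1,y'')$, take $c=\pi'(a)$. This gives two limit points of $C$ with the same value of (F3). The connecting paths cross $y=y_1$ at points where $x\to x_1$ and $b-\pi(a)\to\delta$. But locally uniform convergence gives $b-\pi(a)\to0$ there. ∎

**Lemma 5.** *There are a sheet $W$ with last coordinate $z_3$ and a choice of $p\in\{z_1,z_1-z_2z_3\}$ such that the limit $\sigma$ of $p$ on $W$ satisfies*
$$\sigma-g'=o(\sqrt v)\quad\text{as }v\to0^+,\text{ for each large }x. \tag{1}$$

*Proof.* With $u_1$ from Lemma 3, put $\kappa(x)=\lim_{v\to0}(u_1-g')/\sqrt v\in[-1,1]$. If $\kappa\equiv0$, take $p=z_1$ and any further sections.

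Otherwise $\kappa\ne0$ for large $x$. By o-minimality and l'Hôpital's rule, $\partial_yu_1\sim\kappa/(2\sqrt v)$. Lemma 4 gives a $z_2$-section with limit
$$u_2=1/\partial_yu_1\sim2\sqrt v/\kappa .$$
Likewise $\partial_yu_2\sim1/(\kappa\sqrt v)$. Lemma 4 now gives a $z_3$-section with limit
$$u_3=\partial_yu_1/\partial_yu_2\to\kappa^2/2 .$$
Thus $u_2u_3\sim\kappa\sqrt v$, and $p=z_1-z_2z_3$ works. ∎

### 2.5. The limit surface

Fix this $W$ and $p$. Let $\tau_0<\tau_1<\cdots$ be the $r$-sections over $W$. Away from the collar, the limits may jump, so we reparametrize.

For fixed $(t,x)$, parametrize the fibre of $B$ by $\lambda\in(0,1)$, proportional to the sum of the variations of $y$, $p$ and all $\tau_i$ from the lower endpoint. These functions are bounded and have a uniformly bounded number of intervals of monotonicity. Hence $\lambda$ is definable, and $y,p,\tau_i$ are uniformly Lipschitz in $\lambda$.

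By (G2), $\lambda$ is continuous on $B$ for $x$ large and $t$ small, locally uniformly in $x$. By (G1) and (G2), the functions $y,p,\tau_i$ converge to continuous definable functions
$$Y,\ P,\ T_i\quad\text{on }(x_0,\infty)\times[0,1].$$
The convergence is uniform in $\lambda$ and locally uniform in $x$. We have $T_i\le T_{i+1}$, and $Y$ increases weakly from $g$ to $h$.

*On each sheet over $W$, the limit of each corresponding function $\phi$ in (F1) is monotone in $\lambda$.* Indeed, suppose it has equal values at $\lambda_1<\lambda_3$. The connecting paths cross every intermediate $\lambda_2$, so it has the same value there. A continuous function on an interval with connected level sets is monotone.

In particular, $P$ is monotone. Choose $\omega$ so that $\omega P$ is nondecreasing for all large $x$, and put $E=Y+\omega P$. Then
$$T_i^2,\quad T_i+E,\quad T_i-E\quad\text{are monotone in }\lambda. \tag{2}$$

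Since $Y$ and $\omega P$ are both nondecreasing, we can write $Y=\mathcal Y(x,E)$. Here $\mathcal Y(x,\eta)$ is continuous, and is nondecreasing and $1$-Lipschitz in $\eta$. On $N$,
$$\mathcal Y(x,\ y+\omega\sigma(x,y))=y. \tag{3}$$
Put $G=g+\omega g'$ and $H=E(x,1)$. By (1) and (3),
$$E(x,0)\le G<H,\qquad \mathcal Y(x,G)=g,\qquad \mathcal Y(x,H)=h .$$
On $\Omega=\{x>x_0,\ G<\eta<H\}$, define
$$\alpha=\omega(\eta-2\mathcal Y+f),\qquad D=\partial_x+\alpha\,\partial_\eta,\qquad w=D\alpha-s .$$
Every limit point of $W$ with $(x,\eta)\in\Omega$ satisfies $A=\alpha(x,\eta)$.

The function $\alpha$ is $C^2$ outside finitely many disjoint $C^1$ curves $\eta=\gamma(x)$, and $|\alpha_\eta|\le1$. By (G1), its first derivatives extend continuously to each curve from either side. With $\alpha_\gamma(x)=\alpha(x,\gamma(x))$, the one-sided limits satisfy
$$(D\alpha)_\pm=\alpha_\gamma'+(\alpha_\gamma-\gamma')(\alpha_\eta)_\pm . \tag{4}$$
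Write $w_\pm$ for the corresponding limits of $w$.

### 2.6. The function $w$ does not change sign

Let $M$ be the set of all points $(x,E(x,\lambda),T_i(x,\lambda))$. It is closed in $\{x>x_0\}$.

**Lemma 6.** *Let $(x_1,\eta_1)\in\Omega$ and $|\mu|<1$. Assume one of the following:*

- *(a) the point is on none of the curves $\gamma$, and $\mu=w(x_1,\eta_1)$;*
- *(b) the point is on a curve $\gamma$, and $\mu$ is strictly between $w_-$ and $w_+$.*

*Then both $(x_1,\eta_1,\mu)$ and $(x_1,\eta_1,-\mu)$ belong to $M$.*

*Proof.* Let $c$ be the cubic with $c'''=e$ and
$$(c,c',c'')(x_1)=\big(\eta_1,\ \alpha(x_1,\eta_1),\ s(x_1,\eta_1)+\mu\big).$$
Put $\psi_c(x)=c'(x)-\alpha(x,c(x))$. Then $\psi_c(x_1)=0$, and off the curves $\gamma$,
$$\psi_c'=c''-D\alpha-\psi_c\,\alpha_\eta .$$

In case (a), $\psi_c'(x_1)=0$ and $\psi_c''(x_1)=e-D^2\alpha$. Choose $e$ to make this nonzero. In case (b), formula (4) gives $c'(x_1)\ne\gamma'(x_1)$, so $c$ crosses $\gamma$. The one-sided derivatives of $\psi_c$ are then $\mu-w_\pm$, which have opposite signs.

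In both cases $\psi_c$ has a strict local extremum at $x_1$. Put $\tilde c=c+\delta(x-x_1)$, with $\delta$ small and of sign opposite to the nearby values of $\psi_c$. Then $\psi_{\tilde c}(x_1)=\delta\ne0$, while $\psi_{\tilde c}$ has zeros $x'<x_1<x''$ as close to $x_1$ as we wish.

Fix a sign, and suppose $(x_1,\eta_1,\pm\mu)\notin M$. Choose an open box $U\times J\subset\Omega\times(-1,1)$ around this point that misses $M$. The set $\{(x,\lambda):(x,E)\in U\}$ is connected, because it is open and has nonempty interval fibres over an interval. So on this set, $J$ lies between $T_i$ and $T_{i+1}$ for one fixed $i$. Every point of $U\times J$ is therefore the value of $(x,\eta,r)$ at a limit point of the band between $\tau_i$ and $\tau_{i+1}$.

At $x=x'$ and $x=x''$, take such limit points with
$$\eta=\tilde c(x),\qquad r=\pm\big(\tilde c''(x)-s(x,\tilde c(x))\big).$$
At both points $A=\tilde c'$ and $s\pm r=\tilde c''$. So the corresponding map (F4) has equal values there.

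The connecting paths cross $x=x_1$. A convergent subsequence of the crossing points gives a limit point of $W$ with $\eta=\eta_1$ and $A=\tilde c'(x_1)=\alpha(x_1,\eta_1)+\delta$. This is a contradiction. ∎

**Lemma 7.** *For fixed large $x$, the function $w(x,\cdot)$ does not take both signs.*

*Proof.* We suppress $x$.

First suppose that $w$ has a jump at $\eta_1$, with $0$ in the closed interval between $w_-$ and $w_+$. By Lemma 6(b), $M$ contains a vertical segment ending at $(\eta_1,0)$. So some $T_i$ is nonconstant on the interval $E^{-1}(\eta_1)$ and has a zero there. Consequently $T_i+E$ and $T_i-E$ are monotone in the same direction, which gives
$$|T_i(\lambda)-T_i(\lambda')|\ge|E(\lambda)-E(\lambda')|\quad\text{for all }\lambda,\lambda'.$$
Since $E(0)<\eta_1<E(1)$, the function $T_i$ is nonzero at both ends and zero in between. This contradicts the monotonicity of $T_i^2$.

Thus at each jump, both limits are nonzero and have the same sign. Extend $w$ by continuity wherever $w_-=w_+$.

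Suppose $w$ takes both signs. Then it has a maximal interval of zeros $[\eta_1,\eta_2]\subset(G,H)$, possibly a single point. Just outside this interval, $w$ is nonzero and tends to $0$.

By Lemma 6(a), a single curve $(E,T_i)$ contains the graph of $|w|$ just to the left of $\eta_1$. So $T_i$ is positive somewhere and zero later. By (2),
$$T_i(0)>0=T_i(1).$$
The same argument to the right of $\eta_2$ gives $j$ with
$$T_j(0)=0<T_j(1).$$
This is impossible, since $T_i$ and $T_j$ are ordered. ∎

### 2.7. Proof of Proposition 2

Differentiating (3) gives $\mathcal Y_\eta(1+\omega\sigma_y)=1$ and $\mathcal Y_x=-\omega\sigma_x\mathcal Y_\eta$. In particular $\mathcal Y_\eta>0$ at points corresponding to $N$. Put $\rho(x,v)=\sigma(x,g+v)-g'$. At these points, substitution gives
$$w=2\mathcal Y_\eta\,(\sigma_x+\sigma\sigma_y+y-f)=2\mathcal Y_\eta\,(\rho_x+\rho\rho_v+v-k).$$
Let $v\to0$. Then $\rho_x\to0$ by (G1). Also $\rho^2/v\to0$ by (1), so $\rho\rho_v\to0$ by l'Hôpital's rule. Hence $w<0$ near $\eta=G$. By Lemma 7, $w\le0$ wherever it is defined.

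Now rescale by setting
$$\eta=G+k\xi,\qquad \mathcal Y=g+k\,a(x,\xi),\qquad b=\xi-a,\qquad \beta=1+b-a,$$
for $0\le\xi\le\Xi(x):=(H-G)/k$. The functions $a,b$ are nondecreasing and $1$-Lipschitz in $\xi$, and vanish at $\xi=0$. We have
$$\alpha=G'+\omega k\beta,\qquad G''+G-f-\omega f'=-k-\omega k' .$$
The chain rule then gives
$$\frac wk=\beta\beta_\xi+\xi-1+\omega\beta_x+\omega\frac{k'}k(\beta-1-\xi\beta_\xi). \tag{5}$$
Since $a_\xi+b_\xi=1$, the first three terms sum to $\partial_\xi\big((a-1)^2+b^2\big)$.

Let $\Xi_\infty=\lim\Xi(x)\in[0,\infty]$. Since $(h-g)/k\le\Xi(x)$, we may assume $\Xi_\infty>0$. On $[0,\Xi_\infty)$, the functions $a,b$ converge as $x\to\infty$ to nondecreasing Lipschitz functions $\bar a,\bar b$. By (G1), their $\xi$-derivatives also converge, except at finitely many $\xi$. By (G3), $\beta_x\to0$ and $k'/k\to0$. So (5) shows that
$$(\bar a-1)^2+\bar b^2\quad\text{is nonincreasing.}$$

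Its initial value is $1$, so $\bar b\le1$. Since $\bar b^2$ is nondecreasing, $(\bar a-1)^2$ is nonincreasing, and hence $\bar a\le1$. As $\bar a+\bar b=\xi$, it follows that $\Xi_\infty\le2$.

Finally, for $\xi<\Xi_\infty$ and large $x$,
$$(h-g)/k=a(x,\Xi(x))\le a(x,\xi)+\Xi(x)-\xi .$$
Let $x\to\infty$, and then $\xi\to\Xi_\infty$. This proves Proposition 2 and Theorem A. ∎

## 3. Proof of Theorem B

A pair $(X,Y)$ is *$n$-connected* if every map $(D^i,\partial D^i)\to(X,Y)$ with $0\le i\le n$ compresses into $Y$. This is vacuous for $n=-1$. "Equivalence" means homotopy equivalence. We use two standard facts.

**(T1)** If definable sets $X_1,X_2$ are closed in their union, then by triangulation the union is their homotopy pushout. Hence equivalences glue. Also, if $(X_1,X_1\cap X_2)$ is $n$-connected, so is $(X_1\cup X_2,X_2)$.

**(T2)** Let $Z\subset Y\subset X$, with $Z\subset X$ an equivalence. If $(Y,Z)$ is $(n-1)$-connected, then $(X,Y)$ is $n$-connected.

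By Hardt triviality, the topological properties considered below are definable conditions on the parameters. The thresholds implicit in $\ll$ can therefore be chosen definably, as in [GV].

Write $A_i=S_{\delta_i,\varepsilon_i}$. For $X\subset G\times\mathbb R^N$ and $R\subset G$, write $X|_R=X\cap(R\times\mathbb R^N)$.

### 3.1. Each term adds one degree of connectivity

The next argument is modelled on the role of degeneracy maps in a simplicial space.

**Lemma 8.** *Let $Y\subset X\subset A_0\times\mathbb R^N$ be definable families of compact sets depending on $(u_1,\dots,u_q,\varepsilon_0,\delta_0)$, both decreasing in $\delta_0$. Put $R=A_1\cup\dots\cup A_n$. Then for*
$$u_1\ll\dots\ll u_q\ll\varepsilon_0\ll\delta_0\ll\dots\ll\varepsilon_n\ll\delta_n\ll1,$$
*the pair $(X,\ Y\cup X|_R)$ is $(n-1)$-connected.*

*Proof.* We use induction on $n$, for all $q$ and $N$ at once. The case $n=0$ is vacuous.

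Replace $(X,Y)$ by $(X\times\{0\}\cup Y\times[0,1],\ Y\times\{1\})$. By (T1), this does not affect the conclusion. We may therefore assume that $Y$ is the intersection of $X$ with a fixed hyperplane.

Put $R'=A_2\cup\dots\cup A_n$ and $V=Y\cup X|_{R'}$. Let $\tilde X,\tilde V$ be obtained from $X,V$ by replacing $\delta_0$ with $\delta_1$. Then $\tilde X\cap V=\tilde V$.

*The inclusions $\tilde X\subset X$ and $\tilde V\subset V$ are equivalences.* By Hardt's theorem, both families are trivial over a cell in which each parameter ranges from $0$ to a positive continuous function of the larger parameters. Choose $\delta_1$ below the bound for $\delta_0$. Since $[\delta_0,\delta_1]$ is compact, we can then take $\varepsilon_0,u_q,\dots,u_1$ so small that the whole segment $\delta\in[\delta_0,\delta_1]$ lies in this cell.

Let $h_\delta$ be the trivializing homeomorphisms of $X$ onto a fixed fibre. Their restrictions to $\tilde X$ form a homotopy from the homeomorphism $h_{\delta_1}$ to $h_{\delta_0}|_{\tilde X}$. This proves the assertion for $X$, and the same argument applies to $V$.

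Put $Z=\tilde X\cup V$. By (T1), $\tilde X\subset Z$ is an equivalence. Hence so is $Z\subset X$.

Now put
$$X^+=X|_{A_1},\qquad Y^+=(\tilde X\cup Y)\cap X^+ .$$
By (iv), these families are decreasing in $\delta_1$. Treat $\varepsilon_0,\delta_0$ as additional small parameters. By induction, $(X^+,\ Y^+\cup X^+|_{R'})$ is $(n-2)$-connected. This pair is $(X^+,X^+\cap Z)$, so $(X^+\cup Z,Z)$ is $(n-2)$-connected.

Finally, $\tilde X$ lies over $S_{\delta_1,\varepsilon_0}\subset A_1$, so $\tilde X\subset X^+$. Therefore $X^+\cup Z=Y\cup X|_R$. Apply (T2). ∎

Take $X=A_0$ and $Y=\varnothing$, apply (T1), and iterate. This gives:

**Corollary 9.** *Let $T^*$ be obtained from $T$ by adding finitely many terms with successively smaller parameters. Then $(T^*,T)$ is $m$-connected.*

### 3.2. Comparison with $S$

**Lemma 10.** *For every fixed compact definable $X\subset G$, the inclusion $X\cap S\cap T\subset X\cap T$ is an equivalence.*

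*Proof.* First let $m=0$. Fix $\delta$, and put $S_{\delta,0}=S_\delta$. For small $\varepsilon_*$, the set
$$E=\{(x,\varepsilon):0\le\varepsilon\le\varepsilon_*,\ x\in X\cap S_{\delta,\varepsilon}\}$$
is compact. Indeed, taking the closure changes only finitely many fibres, and by (i) and (ii) it does not change the zero fibre.

Triangulate the function $\varepsilon$ on $E$, compatibly with $E'=E\cap(S\times\mathbb R)$ [Co, Theorem 4.5]. The zero fibre lies in $E'$. Small sublevel sets in both $E$ and $E'$ deformation retract linearly onto it, so the inclusion between them is an equivalence. By (i), raising the last coordinate deformation retracts both sublevel sets onto their top fibres. This proves the case $m=0$.

In general, fix $A_m$ and write $T=T'\cup A_m$. Apply the case $m=0$ to $A_m$. Apply the induction hypothesis to $T'$, once with $X$ and once with $X\cap A_m$. Then glue by (T1). ∎

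The next observation is implicit in [GV].

**Lemma 11.** *A fixed compact definable set $Z\subset S$ of dimension at most $m$ lies in $\operatorname{int}_GT$.*

*Proof.* The function $\varphi(x)=\sup\{\delta:x\in S_\delta\}$ is positive and definable on $Z$. The closure of the discontinuity set of $\varphi|_Z$ has dimension less than $m$. By induction, it lies in $U=\operatorname{int}_G(A_1\cup\dots\cup A_m)$; for $m=0$ both sets are empty.

On the compact set $Z\setminus U$, the function $\varphi$ is continuous and hence bounded away from zero. Thus $Z\setminus U$ lies in some $S_\delta$. By (iii), it lies in $\operatorname{int}_GA_0$ for small $\delta_0$. ∎

*Proof of Theorem B.* The first assertion is Lemma 10.

Fix $T$, and triangulate $G$ compatibly with $S$ and $S\cap T$. In the barycentric subdivision, let $Z$ and $Z_0$ be the full subcomplexes on the vertices lying in $S$ and $S\cap T$, respectively. These are compact deformation retracts of those sets.

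Any map $(D^i,\partial D^i)\to(S,S\cap T)$ is therefore homotopic to a map into $(Z,Z_0)$. By Lemma 11, we can add $\dim S+1$ terms with smaller parameters to obtain $T^*\supset Z$. By Corollary 9 and Lemma 10, the pair $(S\cap T^*,S\cap T)$ is $m$-connected. So for $i\le m$, the map compresses into $S\cap T$. This proves that $(S,S\cap T)$ is $m$-connected.

If $m\ge\dim S$, then $(Z,Z_0)$ is an $m$-connected simplicial pair of dimension at most $m$. Hence $Z$ deformation retracts onto $Z_0$, and $T\simeq S$.

To see that (iv) cannot be dropped, take $G=[0,1]^2$ and
$$S_\delta=[\delta,1]\times(\{0\}\cup[\delta,1]),\qquad S_{\delta,\varepsilon}=S_\delta\cup\big((\{\delta\}\cup[2\delta,1])\times[0,\varepsilon]\big).$$
Conditions (i) and (ii) hold, and (iii) holds for $\delta'<\delta/2$. The set $S=(0,1]\times[0,1]$ is contractible. For every $m\ge1$, however, $T$ contains the boundary of the rectangle $[\delta_1,2\delta_1]\times[0,\delta_0]$ and misses its centre. Thus $H_1(T)\ne0$. ∎

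## 4. Proof of Theorem C

We follow the classical good-direction method [SS, vdD]. A polynomial change of coordinates makes one direction good for all level sets at once. We need two facts about a regular cell $X$.

**(R1)** *A bounded continuous definable function on $X$ extends continuously to $\overline X$ if its graph lies in a closed set with finite fibres. Its graph is then regular.*

Indeed, its set of limit values at a boundary point is finite, and is connected by local boundary connectedness.

**(R2)** *If definable functions $\phi<\psi$ on $X$ extend continuously to $\overline X$, the band between them is regular.*

To see this, identify $X$ with the open unit ball and the band with $\{|y|<d(x)\}$, where $d\le\frac12$. By fibrewise scaling, replace $d$ with $1-|x|+|x|\,d(x/|x|)$, which has the same zeros on $\overline X$. The band becomes $\{\nu<1\}$, where
$$\nu(x,y)=\max\big(|x|,\ |y|+|x|(1-d(x/|x|))\big).$$
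This function is continuous, positively homogeneous, and positive away from the origin. Radial scaling finishes the proof.

**Lemma 12.** *Let $W_t\subset\mathbb R^{n-1}\times\mathbb R$, for $t\in\mathbb R$, be a definable family of nowhere dense sets. There is a polynomial map $P:\mathbb R\to\mathbb R^{n-1}$ such that every curve $y\mapsto(x+P(y),y)$ meets every $W_t$ in a finite set.*

*Proof.* The maps $P$ of degree at most $n$ form a space of dimension $n^2-1$. Let $I$ be the set of tuples $(P,x,t,y_0,\dots,y_n)$ with the $y_i$ distinct and all $(x+P(y_i),y_i)\in W_t$.

By interpolation, the fibre of $I$ over $(x,t)$ injects into $W_t^{n+1}$. Thus $\dim I\le n^2-1+n$. Over an unsuitable $P$, the fibre of $I$ has dimension at least $n+1$. So not every $P$ is unsuitable. ∎

Call a regular cell in $\mathbb R^n\times\mathbb R_t$ *good* if either $t$ is constant on it, or all its nonempty $t$-slices are regular cells of codimension one. Theorem C is a special case of the following statement.

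**Proposition 13.** *Let $f_1,\dots,f_l$ be bounded definable functions on a compact definable $K\subset\mathbb R^n$. Then $K$ has a finite partition into regular cells, satisfying the frontier condition, such that over each cell:*

- *the $f_i$ are continuous and the signs of the $f_i-f_j$ are constant;*
- *all graphs $\{t=f_i\}$ and all nonempty bands $\{f_i<t<f_j\}$ are good.*

*Proof.* We use induction on $n$, the case $n=0$ being clear. By adding characteristic functions, we can also require compatibility with finitely many definable subsets.

Include the function $1_K$, and extend all functions by zero. Choose a compact nowhere dense definable set $\Sigma_0$ such that, on each component of its complement, the signs of the $f_i-f_j$ are constant and each $f_i$ is either constant or $C^1$ without critical points.

Let $W$ be the union of $\Sigma_0\times\mathbb R$ and the graphs of the $f_i$ over the components where they are nonconstant. It is closed, with nowhere dense slices $W_t$. Apply the automorphism $(x,y)\mapsto(x-P(y),y)$ given by Lemma 12. This does not affect the conclusion, and now $W$ has finite fibres over $(x,t)$.

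Let $\Sigma$ be $\Sigma_0$ together with the zeros of $\partial_yf_i$ on the components where $f_i$ is nonconstant. It is compact and meets each vertical line in a finite set.

Apply the induction hypothesis to the projection of $K$. Require that over each base cell, $\Sigma$ is a union of continuous graphs $\phi_1<\dots<\phi_q$. As the functions on the base, take the values of the $f_i$ on these graphs and their one-sided limits there in $y$.

The graphs and the bands between consecutive graphs that lie in $K$ partition $K$. They are regular by (R1) and (R2). Over a boundary cell, the extension of $\phi_a$ is a continuous section of $\Sigma$, and so is one of the graphs. This gives the frontier condition.

Over a graph cell, goodness follows from the base, because $(x,t)\mapsto(x,\phi_a(x),t)$ is a homeomorphism on closures.

Over a band $X=\{\phi_a<y<\phi_{a+1}\}$, each $f_i$ is constant or strictly monotone in $y$. Its infimum $f_i^-$ and supremum $f_i^+$ in $y$ are among the base functions. If $f_i$ is constant, its graph is good.

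Otherwise, let $y=\psi_i(x,t)$ be its inverse in $y$, extended continuously to all $t$ by the endpoint values $\phi_a,\phi_{a+1}$. The graph of $\psi_i$ lies in the closed set $W\cup(\Sigma\times\mathbb R)$, which has finite fibres over $(x,t)$. The graph of $f_i$ is the graph of $\psi_i$ over the good band $\{f_i^-<t<f_i^+\}$. It is therefore good by (R1).

Finally, a nonempty set $\{f_i<t<f_j\}$ over $X$ projects onto the good band $\{f_i^-<t<f_j^+\}$. Its fibres are open intervals in $y$. Their endpoints are maxima and minima of functions among $\psi_i,\psi_j,\phi_a,\phi_{a+1}$. Applying (R1) and (R2) to this base band and to each of its slices shows that the set is good. ∎

## References

- [BGV1] S. Basu, A. Gabrielov, N. Vorobjov, *Semi-monotone sets*, J. Eur. Math. Soc. 15 (2013), 635–657.
- [BGV2] S. Basu, A. Gabrielov, N. Vorobjov, *Monotone functions and maps*, RACSAM 107 (2013); arXiv:1201.0491.
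- [BGV3] S. Basu, A. Gabrielov, N. Vorobjov, *Triangulations of monotone families I: two-dimensional families*, Proc. London Math. Soc. 111 (2015); arXiv:1402.0460.
- [Co] M. Coste, *An introduction to o-minimal geometry*, Pisa, 2000.
- [DLS] J. H. Davenport, A. F. Locatelli, G. K. Sankaran, *Regular cylindrical algebraic decomposition*, J. London Math. Soc. 101 (2020); arXiv:1803.04029.
- [vdD] L. van den Dries, *Tame topology and o-minimal structures*, Cambridge University Press, 1998.
- [DMM] L. van den Dries, A. Macintyre, D. Marker, *Logarithmic-exponential power series*, J. London Math. Soc. 56 (1997), 417–434.
- [GV] A. Gabrielov, N. Vorobjov, *Approximation of definable sets by compact families, and upper bounds on homotopy and homology*, J. London Math. Soc. 80 (2009); arXiv:0710.3028.
- [La] D. Lazard, *CAD and topology of semi-algebraic sets*, Math. Comput. Sci. 4 (2010), 93–112.
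- [Mi] L. Michel, *On some exotic cylindrical algebraic decompositions and cells*, arXiv:2601.09795.
- [SS] J. T. Schwartz, M. Sharir, *On the "piano movers" problem II*, Adv. Appl. Math. 4 (1983), 298–351.
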